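\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Law}{\mathcal L}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\T}{\mathsf T}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\one}{\mathbf 1}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{\bfseries A Short Proof of Normal Approximation\\
for Log-Concave Bilinear Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let \(X\in\R^m\) and \(Y\in\R^n\) be independent, isotropic and
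log-concave, and let \(B\) be a nonzero \(m\times n\) matrix.  Assuming two
estimates of Letwin, Liu showed that \(X^\T BY/\|B\|_\HS\) has a nonnegative
Stein kernel, and that its squared Stein discrepancy and squared
\(2\)-Wasserstein distance to \(N(0,1)\) are at most
\(20\|BB^\T\|_\HS^2/\|B\|_\HS^4\).  The case \(B=I_n\) is the
Jiang--Lee--Vempala conjecture.  We give a short proof with the same
constant.  The trace of the moment-map Hessian is controlled by applying
Plancherel's theorem to the square root of a density.  Smoothness is removed
by passing to the limit in a scalar inequality, so no compactness theory for
matrix-valued kernels is needed.  A one-page appendix reproves the two
estimates in the form used, so the argument rests only on published results.
\end{abstract}

\section{Introduction}

The generalized central limit conjecture of Jiang, Lee, and Vempala
\cite{JLV} says that the inner product of two independent isotropic
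log-concave vectors in \(\R^n\) lies within a universal \(W_2\) distance of
\(N(0,n)\).  Liu \cite{Liu} deduced it from two estimates of Letwin
\cite{Letwin}, as the case \(B=I_n\) of the inequality
\begin{equation}\label{eq:intro}
  W_2^2\!\left(\Law\!\left(\frac{X^\T BY}{\|B\|_\HS}\right),N(0,1)\right)
  \le\frac{20}{r_4(B)},
  \qquad
  r_4(B):=\frac{(\Tr B^\T B)^2}{\Tr((B^\T B)^2)}.
\end{equation}
Liu's theorem also provides a nonnegative Stein kernel whose squared
discrepancy obeys the same bound.  We reprove the whole statement as
Theorem~\ref{thm:main}.

We first absorb the matrix into one factor.  The vector \(W=BY\) is centered
and log-concave with covariance \(\Sigma=BB^\T\), and the bilinear form is
\(S=\langle X,W\rangle\).  Two observations then carry the proof.

The first concerns a sufficiently regular \(W\).  The moment-measure theorem
writes it as \(\nabla\psi(U)\), where \(U\) has density \(e^{-\psi}\), and
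the main difficulty is to bound the variance of \(\Delta\psi(U)\).  We
substitute \(r=e^{-\psi/2}\) into the textbook identity
\begin{equation}\label{eq:plancherel}
  \int(\Delta r)^2=\int\|\nabla^2r\|_\HS^2 ,
  \qquad r\in W^{2,2}(\R^d).
\end{equation}
The quartic terms cancel, and the bound follows in a few lines.  No third
derivative of \(\psi\) and no boundary term appears.

The second observation is that every conclusion of the theorem follows from
the inequality
\begin{equation}\label{eq:dual}
  \bigl|\E[S\phi(S)]-(\Tr\Sigma)\,\E\phi'(S)\bigr|
  \le\sqrt{20}\,\|\Sigma\|_\HS\,\bigl(\E\phi'(S)^2\bigr)^{1/2}.
\end{equation}
This includes the sign of the kernel, which is automatic on the line.  For a
fixed test function \(\phi\), both sides of \eqref{eq:dual} converge when
\(W\) is approximated by regular vectors.  Thus we never need a Stein kernel
for a nonsmooth vector.

\subsection{Related literature}

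The closest work is \cite{Liu}, which contains the only earlier proof of
\eqref{eq:intro} that we know.  We keep its strategy of estimating the
variance of \(X^\T\nabla^2\psi(U)X\) by conditioning on \(U\).  Identity
\eqref{eq:identity} below, and the idea of combining it with the
Brascamp--Lieb inequality, are also Liu's.  There the identity comes from
three truncated integrations by parts, arranged so that third derivatives
cancel.  Regularity is then removed by a stability theorem for positive
matrix-valued Stein kernels.  Our contribution is to replace these two parts,
which make up most of that proof.

Moment measures were constructed by Cordero-Erausquin and Klartag
\cite{CEK}, and Fathi \cite{Fathi} recognized the Hessian of the potential as
a Stein kernel.  The two quantitative estimates are due to Letwin
\cite{Letwin} and, for identity covariance, also to Chen and Klartag
\cite{CK}; see also \cite[Appendix~A]{Bizeul} for an anisotropic version.
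Comparing the Hessians of the square root and the logarithm of a density is
familiar from work on Fisher information, such as \cite{GST}.  Courtade,
Fathi, and Pananjady \cite{CFP} obtain Stein kernels by Hilbert-space
duality, and \cite{CK} removes regularity from an \(H^{-1}\) bound by
semicontinuity.  Our second observation is in the same spirit.  That Stein
discrepancy dominates \(W_2\) is a theorem of Ledoux, Nourdin, and Peccati
\cite{LNP}.

\paragraph{Dependency and scope.}
No statement of \cite{Liu} is used.  Neither are the proofs of the
Kannan--Lov\'asz--Simonovits conjecture that have appeared since
\cite{BKL,BalKas}.  The estimates in Theorem~\ref{thm:inputs} are special
cases of the hypotheses of Liu's theorem, so
Sections~\ref{sec:prelim}--\ref{sec:main} prove that theorem as stated.
Because the estimates come from preprints, Appendix~\ref{app} also gives
their known proof in condensed form.

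\paragraph{Organization.}
Section~\ref{sec:prelim} collects the inputs.  Section~\ref{sec:trace} bounds
the variance of the trace.  Section~\ref{sec:line} records two
one-dimensional facts, and Section~\ref{sec:main} proves \eqref{eq:dual} and
the theorem.  Section~\ref{sec:end} compares the two proofs.

\section{Preliminaries and quantitative inputs}\label{sec:prelim}

\subsection{Log-concave vectors and regular approximation}

Log-concave laws may be supported on a proper subspace, so the class is
closed under linear maps.  They have moments of all orders.  A vector is
\emph{isotropic} if it is centered with identity covariance.  Throughout,
\(W\) is a centered log-concave vector in \(\R^d\) with covariance
\(\Sigma\).  We call it \emph{regular} if it has a density \(e^{-V}\one_K\),
with \(K\) a bounded open convex set and \(V\) smooth and convex near
\(\overline K\).

\begin{lemma}[Approximation]\label{lem:approx}
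There are centered regular vectors \(W_\varepsilon\) such that
\(\E g(W_\varepsilon)\to\E g(W)\) as \(\varepsilon\to0\), for every
continuous \(g\) of polynomial growth.
\end{lemma}

\begin{proof}
Let \(G\) be an independent standard Gaussian vector.  The density of
\(W+\varepsilon G\) is smooth and positive, and it is log-concave by
Pr\'ekopa's theorem.  Condition on \(|W+\varepsilon G|<1/\varepsilon\) and
subtract the mean.  Dominated convergence shows first that the subtracted
mean tends to zero, and then that \(\E g(W_\varepsilon)\to\E g(W)\).
\end{proof}

\subsection{The moment map}

Let \(W\) be regular.  By \cite{CEK,BB}, as summarized in
\cite[Section~1]{Klartag}, there is a smooth function \(\psi:\R^d\to\R\) with
positive-definite Hessian and with the following properties.  The function
\(e^{-\psi}\) is the density of a random vector \(U\), the map \(\nabla\psi\)
is a diffeomorphism onto \(K\), and \(\nabla\psi(U)\) has the law of \(W\).
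We take
\[
  W=\nabla\psi(U),\qquad H=\nabla^2\psi(U).
\]
The matrix \(H\) is bounded \cite[Theorem~1.1]{Klartag}, although outside the
appendix we use only that it is square integrable.

For \(\Phi\in C^1(\R^d;\R^d)\), the field \(e^{-\psi}\Phi(\nabla\psi)\) and
its first derivatives are integrable.  Its divergence therefore has integral
zero, which is Fathi's Stein identity
\begin{equation}\label{eq:stein}
  \E\langle W,\Phi(W)\rangle=\E\Tr\bigl(H\,\nabla\Phi(W)\bigr).
\end{equation}
Linear \(\Phi\) give \(\E H=\Sigma\).  We also use the Brascamp--Lieb
inequality \cite[Theorem~4.1]{BL}: for smooth bounded \(g\),
\begin{equation}\label{eq:BL}
  \Var g(U)\le\E\langle H^{-1}\nabla g(U),\nabla g(U)\rangle .
\end{equation}

\subsection{The two estimates}

\begin{theorem}[Letwin]\label{thm:inputs}
Every centered log-concave \(W\) with covariance \(\Sigma\) satisfies
\begin{equation}\label{eq:shell}
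  \Var|W|^2\le8\|\Sigma\|_\HS^2 .
\end{equation}
If \(W\) is regular, then also
\begin{equation}\label{eq:energy}
  \E\|H\|_\HS^2\le2\|\Sigma\|_\HS^2 .
\end{equation}
\end{theorem}

These are Theorems~1.2 and~2.5 of \cite{Letwin} for positive-semidefinite
matrices, after a linear change of variables.  Indeed, write \(W=CW_0\) with
\(W_0\) isotropic, and put \(A=C^\T C\).  Then \(|W|^2=W_0^\T AW_0\) and
\(\Tr(A^2)=\|\Sigma\|_\HS^2\).  In the regular case the potentials are related
by \(\psi(u)=\psi_0(C^\T u)-\log|\det C|\), so that
\(\|H\|_\HS^2=\Tr(AH_0AH_0)\).

\section{The trace of the moment-map Hessian}\label{sec:trace}

\begin{lemma}[Trace variance]\label{lem:trace}
If \(W\) is regular, then
\[
  \Var(\Tr H)\le\E\|H\|_\HS^2+\tfrac14\Var|W|^2 .
\]
\end{lemma}

\begin{proof}
The function \(r=e^{-\psi/2}\) satisfies
\[
  2\nabla r=-r\,\nabla\psi,
  \qquad
  4\nabla^2r=r\,(\nabla\psi\,\nabla\psi^\T-2\nabla^2\psi).
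\]
Since \(W\) is bounded and \(H\) is square integrable,
\(r\in W^{2,2}(\R^d)\).  Identity \eqref{eq:plancherel} holds for such
functions by Plancherel's theorem, both sides being
\(\int|\xi|^4|\hat r(\xi)|^2\dd\xi\).  As \(r^2\) is the density of \(U\), it
reads
\[
  \E\bigl(|W|^2-2\Tr H\bigr)^2=\E\|WW^\T-2H\|_\HS^2 .
\]
Put \(t=\E\langle HW,W\rangle\) and expand both squares to get
\[
  \E(\Tr H)^2=\E\|H\|_\HS^2+\E\bigl[|W|^2\Tr H\bigr]-t .
\]
By \eqref{eq:stein} with \(\Phi(w)=|w|^2w\), the middle term on the right is
\(\E|W|^4-2t\).  Since \(\Tr H\) and \(|W|^2\) have the same mean,
\begin{equation}\label{eq:identity}
  \Var(\Tr H)=\E\|H\|_\HS^2+\Var|W|^2-3t .
\end{equation}
Finally, \eqref{eq:BL} with \(g=|\nabla\psi|^2\), for which
\(\nabla g(U)=2HW\), gives \(t\ge\frac14\Var|W|^2\).
\end{proof}

\section{Stein kernels on the line}\label{sec:line}

In this section \(Z\) is a real random variable with mean \(0\), variance
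\(1\), and density \(p\).  A \emph{Stein kernel} for \(Z\) is a function
\(\kappa\) such that \(\E[Z\phi(Z)]=\E[\kappa(Z)\phi'(Z)]\) for all
\(\phi\in C^1(\R)\) with bounded derivative.  In particular
\(\E\kappa(Z)=1\).

Let \(F\) be the distribution function of \(Z\), and let \(J\) be the
interval \(\{0<F<1\}\), which contains \(0\).  Suppose that \(\phi\) is
locally absolutely continuous on \(J\), and is either Lipschitz, or monotone
with \(\phi(Z)\in L^2\).  Then every centered \(\zeta\in L^2\) satisfies
\begin{equation}\label{eq:fubini}
  \E[\zeta\,\phi(Z)]=\int_J\phi'(s)\,\E[\zeta\one_{\{Z>s\}}]\dd s .
\end{equation}
This is Fubini's theorem applied to
\(\phi(Z)-\phi(0)=\int_J\phi'(s)(\one_{\{Z>s\}}-\one_{\{0>s\}})\dd s\).  Put
\[
  h(s)=\E[Z\one_{\{Z>s\}}]=-\E[Z\one_{\{Z\le s\}}].
\]
The first expression is nonnegative for \(s\ge0\), the second is nonnegative
for \(s\le0\), and \(h\) vanishes outside \(J\).  Taking \(\zeta=Z\) in
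\eqref{eq:fubini} gives the classical fact \cite{Stein} that \(\kappa\) is a
Stein kernel exactly when \(\kappa p=h\) almost everywhere.  Hence every
Stein kernel satisfies \(\kappa(Z)\ge0\) almost surely.

\begin{lemma}[Duality]\label{lem:dual}
Suppose that
\(|\E[Z\phi(Z)]-\E\phi'(Z)|\le\delta\,(\E\phi'(Z)^2)^{1/2}\)
whenever \(\phi'\in C_c(\R)\).  Then \(Z\) has a nonnegative Stein kernel
with \(\E(\kappa(Z)-1)^2\le\delta^2\).
\end{lemma}

\begin{proof}
By \eqref{eq:fubini}, the functional \(g\mapsto\int g\,(h-p)\) on \(C_c(\R)\)
has norm at most \(\delta\) with respect to \(L^2(p)\).  The Riesz theorem
represents it by a function \(\kappa-1\in L^2(p)\) of norm at most
\(\delta\).  Then \(\kappa p=h\) almost everywhere.
\end{proof}

The outer inequality in the next lemma is a case of
\cite[Proposition~3.1]{LNP}, which could simply be quoted.  The middle term
is the one suggested by coupling two diffusions; compare \cite{FM}.  On the
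line there is a direct proof.

\begin{lemma}[Transport]\label{lem:transport}
If \(\kappa\) is a Stein kernel for \(Z\), then
\[
  W_2^2(\Law(Z),N(0,1))
  \le\E\bigl(\sqrt{\kappa(Z)}-1\bigr)^2
  \le\E(\kappa(Z)-1)^2 .
\]
\end{lemma}

\begin{proof}
Let \(\gamma\) and \(F_\gamma\) be the standard normal density and
distribution function, and put \(\theta=F_\gamma^{-1}\circ F\) on \(J\).
Then \(G=\theta(Z)\) is standard normal, \(\theta'=p/\gamma(\theta)\), and
\(\E[G\one_{\{Z>s\}}]=\E[G\one_{\{G>\theta(s)\}}]=\gamma(\theta(s))\).
Apply \eqref{eq:fubini} with \((\zeta,\phi)=(Z,\theta)\) and with
\((\zeta,\phi)=(G,\mathrm{id})\), and add:
\[
  2\E[ZG]
  =\int_J\left(\frac{\kappa p^2}{\gamma(\theta)}+\gamma(\theta)\right)
  \ge2\int_J\sqrt{\kappa p^2}
  =2\E\sqrt{\kappa(Z)} .
\]
Thus \(\E(Z-G)^2\le2-2\E\sqrt{\kappa(Z)}=\E(\sqrt{\kappa(Z)}-1)^2\).  The
second inequality holds because \(|\sqrt x-1|\le|x-1|\) for \(x\ge0\).
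\end{proof}

\section{Normal approximation for bilinear forms}\label{sec:main}

\begin{proposition}[The scalar inequality]\label{prop:dual}
Let \(X,W\in\R^d\) be independent and log-concave, with \(X\) isotropic and
\(W\) centered with covariance \(\Sigma\).  Then \(S=\langle X,W\rangle\)
satisfies \eqref{eq:dual} whenever \(\phi'\in C_c(\R)\).
\end{proposition}

\begin{proof}
The functions \(\phi\) and \(\phi'\) are bounded and continuous.  After
integrating out \(X\), each expectation in \eqref{eq:dual} has the form
\(\E g(W)\) with \(g\) continuous of polynomial growth, and so does each entry
of \(\Sigma\).  By Lemma~\ref{lem:approx} we may therefore assume that \(W\)
is regular.  Write \(W=\nabla\psi(U)\) with \(U\) independent of \(X\).

Apply \eqref{eq:stein} to \(\Phi(w)=x\,\phi(\langle x,w\rangle)\) and
integrate \(x\) against the law of \(X\).  This gives
\begin{equation}\label{eq:Q}
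  \E[S\phi(S)]=\E[Q\,\phi'(S)],
  \qquad Q=|H^{1/2}X|^2 .
\end{equation}
Given \(U\), the vector \(H^{1/2}X\) is centered and log-concave with
covariance \(H\).  Hence \(\E[Q\mid U]=\Tr H\), and
\(\Var(Q\mid U)\le8\|H\|_\HS^2\) by \eqref{eq:shell}.  It follows that
\(\E Q=\Tr\Sigma\).  By Lemma~\ref{lem:trace} and Theorem~\ref{thm:inputs},
\[
  \Var Q
  \le8\,\E\|H\|_\HS^2+\Var(\Tr H)
  \le9\,\E\|H\|_\HS^2+\tfrac14\Var|W|^2
  \le20\|\Sigma\|_\HS^2 .
\]
Subtract \((\E Q)\,\E\phi'(S)\) from both sides of \eqref{eq:Q} and apply
the Cauchy--Schwarz inequality.
\end{proof}

\begin{theorem}[Liu's theorem {\cite[Theorem~5.1]{Liu}}]\label{thm:main}
Suppose that \(X\in\R^m\) and \(Y\in\R^n\) are independent, isotropic and
log-concave, and that \(B\in\R^{m\times n}\) is nonzero.  Write
\(S=X^\T BY\), \(\sigma=\|B\|_\HS\) and \(Z=S/\sigma\).  Then \(Z\) has a
nonnegative Stein kernel \(\kappa\), and
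\[
  \boxed{\;
  W_2^2(\Law(Z),N(0,1))\le\E(\kappa(Z)-1)^2\le\frac{20}{r_4(B)} .\;}
\]
In particular,
\(W_2^2(\Law(S),N(0,\sigma^2))\le20\Tr((B^\T B)^2)/\Tr(B^\T B)\).
\end{theorem}

\begin{proof}
By independence and isotropy, \(Z\) has mean \(0\) and variance \(1\).  It has
a density, because \(Y\) has one and \(B^\T X\ne0\) almost surely.  The vector
\(W=BY\) has covariance \(\Sigma=BB^\T\), with \(\Tr\Sigma=\sigma^2\) and
\(\|\Sigma\|_\HS^2=\sigma^4/r_4(B)\).  Proposition~\ref{prop:dual}, applied
to \(\phi(\cdot/\sigma)\), is therefore the hypothesis of
Lemma~\ref{lem:dual} with \(\delta^2=20/r_4(B)\).  That lemma and
Lemma~\ref{lem:transport} give the displayed bounds.  The last assertion
follows by scaling.
\end{proof}

\begin{corollary}[Jiang--Lee--Vempala conjecture]
Independent isotropic log-concave vectors \(X,Y\in\R^n\) satisfy
\(W_2^2(\Law(\langle X,Y\rangle),N(0,n))\le20\).
\end{corollary}

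\begin{proof}
This is the last assertion of Theorem~\ref{thm:main} for \(B=I_n\).
\end{proof}

\section{Conclusion and comparison}\label{sec:end}

The statement, the constant, and the quantitative inputs are those of
\cite{Liu}; the gain is in the proof.  Lemma~\ref{lem:trace} replaces the
truncated third-derivative calculation of \cite[Section~3]{Liu}.  The first
paragraph of the proof of Proposition~\ref{prop:dual}, together with
Lemma~\ref{lem:dual}, replaces all of \cite[Section~4]{Liu}.  This removes
the fourth-moment lemma, the joint weak limit of vectors and kernels, its
barycentric projection, and the transfer of the matrix inequalities to that
projection.  Since \eqref{eq:Q} is derived only for bounded \(W\), it needs
no truncation either.

The longer argument does prove something that we do not: every isotropic
log-concave law has a positive matrix-valued Stein kernel with the energy and
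trace bounds.  That result is of independent interest, but normal
approximation does not require it.  The order \(1/r_4(B)\) is sharp by the
exponential example in \cite[Section~6]{Liu}.  We have not tried to optimize
the constant.

\appendix

\section{Proof of the two estimates}\label{app}

This appendix condenses the argument of Letwin \cite{Letwin} and of Chen and
Klartag \cite{CK}, and claims no novelty.  By Lemma~\ref{lem:approx}, it
suffices to prove Theorem~\ref{thm:inputs} for regular \(W\).  Here we regard
\(W=\nabla\psi\) and \(H=\nabla^2\psi\) as bounded functions on \(\R^d\), and
\(\E\) is integration against \(e^{-\psi}\).

\begin{proof}[Proof of \eqref{eq:energy}]
The change of variables \(W=\nabla\psi\) gives
\(\log\det H=V(W)-\psi\).  Set
\[
  Lg=\Tr(H^{-1}\nabla^2g)-\langle\nabla V(W),\nabla g\rangle,
  \qquad
  \Gamma(f,g)=\langle H^{-1}\nabla f,\nabla g\rangle .
\]
Differentiating the equation once shows that
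\(Lg=e^{\psi}\operatorname{div}(e^{-\psi}H^{-1}\nabla g)\).  Hence
\(\E[fLg]=-\E\Gamma(f,g)\) for smooth \(f,g\) with \(f\) compactly supported.
Differentiating it twice gives
\[
  LH_{ij}=-H_{ij}+\bigl(H\,\nabla^2V(W)\,H\bigr)_{ij}
          +\Tr\bigl(H^{-1}(\partial_iH)H^{-1}(\partial_jH)\bigr).
\]
Let \(D=\sum_{i,j}\Gamma(H_{ij},H_{ij})\).  At a given point, choose
orthonormal coordinates in which \(H\) is diagonal with entries
\(\lambda_i>0\), so that \(D=\sum_{i,j,k}\psi_{ijk}^2/\lambda_k\).  Since
\(V\) is convex,
\begin{equation}\label{eq:subsol}
  \tfrac12L\|H\|_\HS^2
  =D+\sum_{i,j}H_{ij}LH_{ij}
  \ge D-\|H\|_\HS^2
     +\sum_{i,j,k}\frac{\lambda_i}{\lambda_j}\,\frac{\psi_{ijk}^2}{\lambda_k}
  \ge2D-\|H\|_\HS^2 .
\end{equation}
The last step symmetrizes in \(i,j\) and uses
\(\lambda_i/\lambda_j+\lambda_j/\lambda_i\ge2\).

To integrate \eqref{eq:subsol}, choose a smooth \(\eta\) with
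\(-1\le\eta'\le0\), equal to \(1\) on \((-\infty,1]\) and to \(0\) on
\([3,\infty)\).  Since \(\psi\to\infty\) at infinity, \(\chi=\eta(\psi/R)\)
has compact support.  The function
\(L\psi=d-\langle\nabla V(W),W\rangle\) is bounded, so
\[
  \E\Gamma(\chi,\chi)\le-R^{-1}\E\Gamma(\chi,\psi)
  =R^{-1}\E[\chi L\psi]=O(R^{-1}).
\]
Multiply \eqref{eq:subsol} by \(\chi^2\) and integrate.  By Cauchy--Schwarz
and the boundedness of \(H\),
\[
  2\E[\chi^2D]-\E\|H\|_\HS^2
  \le-2\sum_{i,j}\E\bigl[\chi H_{ij}\Gamma(\chi,H_{ij})\bigr]
  \le O(R^{-1/2})\,\bigl(\E[\chi^2D]\bigr)^{1/2}.
\]
Thus \(\E[\chi^2D]\) stays bounded as \(R\to\infty\), and Fatou's lemma gives
\(2\E D\le\E\|H\|_\HS^2\).  Now apply \eqref{eq:BL} to each entry of \(H\):
\[
  \E\|H\|_\HS^2-\|\Sigma\|_\HS^2
  =\sum_{i,j}\Var H_{ij}\le\E D\le\tfrac12\E\|H\|_\HS^2 .
\]
Rearranging proves \eqref{eq:energy}.
\end{proof}

\begin{proof}[Proof of \eqref{eq:shell}]
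The \(H^{-1}\) inequality of Barthe and Klartag
\cite[Proposition~10]{BarK}, applied to \(|w|^2\), states that a centered
log-concave \(W\) with a density satisfies
\[
  \Var|W|^2\le4\sum_{i=1}^d
  \sup\Bigl\{\bigl(\E[W_i\,g(W)]\bigr)^2:
     g\in C_c^\infty(\R^d),\ \E|\nabla g(W)|^2\le1\Bigr\}.
\]
By \eqref{eq:stein}, \(\E[W_i\,g(W)]=\E\langle He_i,\nabla g(W)\rangle\), so
the \(i\)th supremum is at most \(\E|He_i|^2\).  Summing over \(i\) gives
\(\Var|W|^2\le4\,\E\|H\|_\HS^2\le8\|\Sigma\|_\HS^2\).
\end{proof}

\section*{AI disclosure}

This note was written by an AI model and has not been refereed.

\end{document}
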